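# The closed range problem for composition of real analytic functions

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine the real analytic maps $\varphi$ for which $f\mapsto f\circ\varphi$ has closed range on spaces of real analytic functions. No properness is assumed. For a connected source, the range is closed exactly when the image of $\varphi$ is a coherent analytic set and the lift of $\varphi$ to the normalization of this set is onto and has a topological descent property. Closed range does not imply that the operator is open onto its range.

## Introduction

Glaeser proved in 1963 that the smooth functions $f\circ\varphi$ form a closed algebra if $\varphi$ is a proper, generically submersive analytic map [Gl]. The search for the exact condition led to the theorem of Bierstone and Milman: for proper $\varphi$, closedness is equivalent to semicoherence of the image [BM]. Little is lost there by assuming properness, since closedness in $C^\infty$ forces $\varphi$ to be semiproper [BS].

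Domański and Langenbruch studied the same question for real analytic $f$. They characterized the maps for which $C_\varphi:f\mapsto f\circ\varphi$ is a topological embedding [DL1], and they discovered the role of coherence of the image [DL2]. In [DL3] they described the operators which have closed range and are also open onto their range, and they treated closed range alone under additional hypotheses. Openness alone was characterized with Goliński [DGL]. These criteria involve extension properties of the image. Recently, Fernando and Ghiloni proved that all analytic functions on a set extend to the ambient space only if the set is coherent [FG]. To our knowledge, the closed range problem for an arbitrary map has remained open.

We solve it here. Theorem 2 gives necessary and sufficient conditions for every analytic map. Theorem 3 makes them purely geometric and topological whenever the generic rank is the same on all components of the source, in particular for connected sources. Theorem 4 shows that $C_\varphi$ is open onto its range precisely when $\varphi$ is semiproper with coherent image. Unlike in the smooth case, there are maps with closed range which are not semiproper. On the way, Theorem 1 describes the closure of the range for all maps which are regular in the sense of Gabrielov. It is an analytic counterpart of Tougeron's spectral theorem [To].

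The main new obstruction is a matter of growth. If $\varphi$ reaches a local branch of its image only with too small a rank, then some polynomials are extremely small on the relevant part of the complexified image without being small on the branch. This is the mechanism behind the divergent relations of Gabrielov and of Eakin and Harris [Gb1, EH]. We show that it rules out closed range, whatever $\varphi$ does away from the fibre.

## The problem and three examples

Let $M$ be a real analytic manifold (Hausdorff and second countable), let $\varphi:M\to\mathbb R^n$ be analytic, and set $X=\varphi(M)$. We fix a complexification $M_{\mathbb C}$ to which $\varphi$ extends. Functions are complex valued; this does not affect closedness or openness.

For compact $K\subset M$, let $H(K)$ be the space of germs of holomorphic functions along $K$, with its inductive limit topology. The space $\mathcal A(M)$ of analytic functions carries the projective limit topology of the $H(K)$, which is its standard topology [Ma]. We write
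$$R=\{f\circ\varphi:\ f\in\mathcal A(\mathbb R^n)\},\qquad I=\{f\in\mathcal A(\mathbb R^n):\ f\circ\varphi=0\}.$$
The operator $C_\varphi$ is *open onto its range* if $\mathcal A(\mathbb R^n)/I\to R$ is a topological isomorphism. The map $\varphi$ is *semiproper* if for every compact $Q\subset\mathbb R^n$ there is a compact $K\subset M$ with $\varphi(K)\supset Q\cap X$.

An arbitrary target manifold $N$ is covered by embedding it as a closed submanifold of some $\mathbb R^n$ [Gr]. Indeed, the restriction $\mathcal A(\mathbb R^n)\to\mathcal A(N)$ is onto by Cartan's Theorem B, and it is open by Theorem 4 applied to the inclusion.

Let $\mathcal O$ be the sheaf of analytic functions on $\mathbb R^n$, and $J\subset\mathcal O$ the sheaf of germs vanishing on $X$. We say that $X$ is *coherent analytic* if it is a closed analytic subset of $\mathbb R^n$ and $J$ is coherent. The *branches* of an analytic set $X$ at $z$ are the minimal primes $\mathfrak p$ of $J_z$, or the complex germs $V(\mathfrak p)$ which they define.

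For $a\in M$ and $z=\varphi(a)$, let $\mathfrak p_a\subset\mathcal O_z$ be the prime ideal of germs $f$ with $f\circ\varphi=0$ near $a$. Let $r_a$ be the generic rank of $\varphi$ near $a$. Then
$$J_z\subset\mathfrak p_a\qquad\text{and}\qquad r_a\le\dim\mathcal O_z/\mathfrak p_a.$$
The point $a$ is *regular* if the second relation is an equality. It *covers* the branch $\mathfrak p$ if it is regular and $\mathfrak p_a=\mathfrak p$.

Let $\mathfrak p$ be a branch at $z$ of dimension $d$. Choose $u\in\mathcal O_z\setminus\mathfrak p$ lying in all other minimal primes of $J_z$. Two observations will be used repeatedly.

(1) *If $a\in\varphi^{-1}(z)$ does not cover $\mathfrak p$, then $u\in\mathfrak p_a$ or $r_a<d$.* Indeed, if $u\notin\mathfrak p_a$, then $\mathfrak p_a\supset\mathfrak p$, and $r_a\geq d$ would force $a$ to cover $\mathfrak p$.

(2) *The real germ $X\cap V(\mathfrak p)$ has dimension $d$, and $V(\mathfrak p)$ is invariant under conjugation.* Indeed, if $f$ vanishes on this real germ, then $fu\in J_z$, so $f\in\mathfrak p$. Thus $V(\mathfrak p)$ is its complexification.

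We use Cartan's Theorems A and B on $\mathbb R^n$ and on compact cubes [Ca], and on paracompact real analytic spaces [GMT, Ch. III]. We also need the following theorem of Gabrielov [Gb2, Thm. 5.5]; see also [Iz] and [BCR].

(G) *Let $a$ be regular and $z=\varphi(a)$. The formal series $F\in\widehat{\mathcal O}_z$ with $F\circ\varphi=0$ at $a$ are the elements of $\mathfrak p_a\widehat{\mathcal O}_z$. If $F\circ\varphi$ converges at $a$, then $F\in\mathcal O_z+\mathfrak p_a\widehat{\mathcal O}_z$.*

The following maps show what can happen:
$$\varphi_1(t)=(\sin t,\ \sin 2t),\qquad 0<t<2\pi,$$
$$\varphi_2(t)=(\cos 2\pi h(t),\ \sin 2\pi h(t)),\qquad h(t)=\frac{t^2}{1+t^2},\quad t\in\mathbb R,$$
$$\varphi_3(r,\theta)=(r\cos\theta,\ r\sin\theta),\qquad (r,\theta)\in\mathbb R^2\setminus(\{0\}\times\pi\mathbb Z).$$
Their images are a figure eight, a circle and the plane. All three images are coherent, and none of the maps is semiproper. We shall see that only $\varphi_3$ gives a closed range.

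## Locally composite functions

Let $g$ be analytic near a subset $K$ of $M$. We call $g$ *locally composite on $K$* if for each $z\in\varphi(K)$ there is a $G_z\in\mathcal O_z$ such that $G_z\circ\varphi$ and $g$ have the same germ at every point of $K\cap\varphi^{-1}(z)$. We call $g$ *formally composite on $K$* if for each $z$ and each finite set $S\subset K\cap\varphi^{-1}(z)$ there is an $F\in\widehat{\mathcal O}_z$ such that $F\circ\varphi$ is the Taylor series of $g$ at every point of $S$. For $K=M$ we omit the reference to $K$.

The first lemma glues local representations by means of the Gauss kernel, as in Whitney's approximation theorem [Wh].

**Lemma 1.** *If $K$ is compact and $g$ is locally composite on $K$, there are entire functions $F_\lambda$, $\lambda\in\mathbb N$, such that $F_\lambda\circ\varphi\to g$ uniformly on a complex neighbourhood of $K$. Hence a function $g\in\mathcal A(M)$ which is locally composite on every compact set lies in the closure $\overline R$.*

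*Proof.* By compactness there are points $z_1,\dots,z_s\in\varphi(K)$, radii $\rho_i>0$ and a relatively compact complex neighbourhood $W$ of $K$ with the following properties.

- The balls $B(z_i,\rho_i)\subset\mathbb C^n$ cover $\varphi(K)$.
- The function $G_i=G_{z_i}$ is holomorphic and bounded on $B(z_i,6\rho_i)$.
- The function $g$ is bounded on $W$, and $g(x)=G_i(\varphi(x))$ whenever $x\in W$ and $|\varphi(x)-z_i|\le3\rho_i$.

Let $P_{i,\lambda}$ be the Taylor polynomial of $G_i$ at $z_i$ of degree $\lambda$. Cauchy's estimates give constants $C$ and $\beta\ge1$ with
$$|P_{i,\lambda}-G_i|\le C2^{-\lambda}\ \text{ on }\overline B(z_i,3\rho_i),\qquad |P_{i,\lambda}|\le C\beta^\lambda\ \text{ on }\varphi(W).$$
Split the union of the real balls $B(z_i,\rho_i)\cap\mathbb R^n$ into disjoint Borel sets $Z_i\subset B(z_i,\rho_i)$, and let $Z_0$ be its complement in $\mathbb R^n$. For $\mu>0$ and $0\le i\le s$, set
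$$\theta_i(y)=(\mu/\pi)^{n/2}\int_{Z_i}\exp\Big(-\mu\sum_j(y_j-t_j)^2\Big)\,dt.$$
These entire functions have sum $1$ and satisfy
$$|\theta_i(y)|\le2^{n/2}\exp\big(\mu|\operatorname{Im}y|^2-\tfrac\mu2\operatorname{dist}(\operatorname{Re}y,Z_i)^2\big).$$

Choose $0<\delta\le\min\rho_i$ with $\operatorname{dist}(\varphi(K),Z_0)\ge2\delta$. Then choose $\kappa$ with $\beta e^{-\kappa\delta^2/2}\le1/2$, and $0<\eta\le\delta$ with $e^{\kappa\eta^2}\le3/2$. Shrink $W$ so that $|\operatorname{Im}\varphi|\le\eta$ and $\operatorname{dist}(\operatorname{Re}\varphi,Z_0)\ge\delta$ on $W$. Take $\mu=\kappa\lambda$ and $F_\lambda=\sum_{i\ge1}\theta_iP_{i,\lambda}$. For $x\in W$ and $y=\varphi(x)$,
$$F_\lambda(y)-g(x)=\sum_{i\ge1}\theta_i(y)\big(P_{i,\lambda}(y)-g(x)\big)-\theta_0(y)g(x).$$
If $\operatorname{dist}(\operatorname{Re}y,Z_i)<\delta$, then $i\ge1$ and $|y-z_i|\le3\rho_i$, so the $i$-th term is $O((3/2)^\lambda2^{-\lambda})$. Otherwise it is $O((3/2)^\lambda\beta^\lambda e^{-\kappa\lambda\delta^2/2})$. Both bounds are $O((3/4)^\lambda)$, uniformly on $W$. ∎

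**Lemma 2.** (a) *Elements of $\overline R$ are formally composite. For compact $K$, elements of the closure of $R$ in $H(K)$ are formally composite on $K$.*

(b) *Let $g$ be formally composite on a set $K$, and let $a_1,\dots,a_s\in K\cap\varphi^{-1}(z)$ be regular. Then there is a $G\in\mathcal O_z$ with $G\circ\varphi=g$ near each $a_i$. If $\bigcap_i\mathfrak p_{a_i}=J_z$, then $G$ is unique modulo $J_z$, and $G\circ\varphi=g$ near every point of $K\cap\varphi^{-1}(z)$.*

*Proof.* (a) Fix a finite subset $S$ of the fibre over $z$ (contained in $K$, in the second case). Taking $k$-jets at $S$ is a continuous map to a finite-dimensional space, in which the image of $R$ is closed. So the $k$-jets $F$ at $z$ for which $F\circ\varphi$ is the $k$-jet of $g$ at $S$ form a non-empty affine space of finite dimension. An inverse sequence of such spaces has a non-empty limit.

(b) Let $F$ be a formal solution at $a_1,\dots,a_s$. By (G) there are $G_i\in\mathcal O_z$ with $F\equiv G_i$ modulo $\mathfrak p_{a_i}\widehat{\mathcal O}_z$. These congruences form a linear system over $\mathcal O_z$. By faithful flatness of the completion, it has a convergent solution $G$.

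Now assume $\bigcap\mathfrak p_{a_i}=J_z$. Uniqueness is clear. Given $a\in K\cap\varphi^{-1}(z)$, take a formal solution $F'$ at $a_1,\dots,a_s,a$. By (G) and flatness,
$$F'-G\in\bigcap_i\mathfrak p_{a_i}\widehat{\mathcal O}_z=J_z\widehat{\mathcal O}_z\subset\mathfrak p_a\widehat{\mathcal O}_z.$$
Hence $G\circ\varphi=g$ near $a$. ∎

**Theorem 1.** (Spectral theorem) *If every point of $M$ is regular, then $\overline R$ is the set of formally composite functions.*

*Remark.* The hypothesis holds for polynomial maps and for generically submersive maps.

*Proof.* One inclusion is Lemma 2(a). Conversely, let $g$ be formally composite, let $K$ be compact, and let $z\in\varphi(K)$. The fibre $\varphi^{-1}(z)$ is locally connected, so only finitely many of its components meet $K$. Choose a point in each of them, and take $G$ as in Lemma 2(b). By the identity theorem, the points of the fibre at which $G\circ\varphi$ and $g$ have the same germ form an open and closed subset of the fibre. Thus $g$ is locally composite on $K$, and Lemma 1 applies. ∎

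## Closed range

We first recover the ideal of the image from the individual fibres. The test function in the proof has a single real pole. This device is due to Fernando and Ghiloni [FG], who use it for the extension problem. Lemma 1 places it in $\overline R$.

**Lemma 3.** *Assume that $R$ is closed, or that $C_\varphi$ is open onto its range. Then $X$ is coherent analytic, and for all $z\in\mathbb R^n$,*
$$I\mathcal O_z=J_z=\bigcap_{a\in\varphi^{-1}(z)}\mathfrak p_a.$$
*An empty intersection is understood as $\mathcal O_z$.*

*Proof.* The inclusions from left to right are clear. Let $v$ lie in the intersection, let $k\ge1$, and set $q(y)=\sum_j(y_j-z_j)^2$. The sheaf $\mathcal O/q^k\mathcal O$ is supported at $z$. By Theorem B there are $U\in\mathcal A(\mathbb R^n)$ and $w\in\mathcal O_z$ with $U=v+q^kw$ at $z$.

Define $g=(U/q^k)\circ\varphi$ outside the fibre $\varphi^{-1}(z)$, and $g=w\circ\varphi$ near it. The definitions agree, because $v\circ\varphi$ vanishes near the fibre. So $g$ is analytic and locally composite, and $(q\circ\varphi)^kg=U\circ\varphi$. By Lemma 1, $g\in\overline R$.

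If $R$ is closed, then $g=f\circ\varphi$ for some $f$, and $U-q^kf\in I$. If $C_\varphi$ is open onto its range, take a net $f_\alpha\circ\varphi\to g$. Then $(U-q^kf_\alpha)\circ\varphi\to0$, so $U-q^kf_\alpha\to0$ in $\mathcal A(\mathbb R^n)/I$.

Let $\mathfrak m_z$ be the maximal ideal of $\mathcal O_z$. The map from $\mathcal A(\mathbb R^n)/I$ to the finite-dimensional space $\mathcal O_z/(I\mathcal O_z+\mathfrak m_z^{2k})$ is continuous and kills the multiples of $q^k$. In both cases it therefore kills $U$, and so $v\in I\mathcal O_z+\mathfrak m_z^{2k}$. As $k$ is arbitrary, Krull's theorem gives $v\in I\mathcal O_z$.

For $z\notin X$ this means that some element of $I$ does not vanish at $z$. Thus $X$ is the zero set of $I$, and $J=I\mathcal O$. This sheaf is coherent, since $H(Q)$ is Noetherian for every compact cube $Q$ [Fr]. ∎

**Theorem 2.** (Closed range) *The range $R$ is closed in $\mathcal A(M)$ if and only if the following three conditions hold.*

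(A) *$X$ is coherent analytic.*

(B) *Every branch of $X$, at every point of $X$, is covered by a point of $M$.*

(C) *Every locally composite function belongs to $R$.*

*Under* (A) *and* (B), *the closure $\overline R$ is the set of locally composite functions.*

*Remarks.* (a) Nothing is assumed about the fibres. They may have infinitely many components, and $\varphi$ may be non-regular along some of them.

(b) Condition (C) is a gluing condition and involves no topology on function spaces. It is made explicit in Theorems 3 and 4.

*Proof.* Assume (A) and (B), and let $g\in\overline R$ and $z\in X$. Choose points $a_1,\dots,a_s$ covering the branches at $z$. Then $\bigcap\mathfrak p_{a_i}=J_z$, so Lemma 2 shows that $g$ is locally composite. Together with Lemma 1, this proves the last assertion and the sufficiency of the three conditions.

Conversely, let $R$ be closed. Lemma 3 gives (A), and Lemma 1 gives (C). Suppose that a branch $\mathfrak p$ at $z$, of dimension $d$, is not covered. Take $u$ as in (1). If $d=0$, then $u$ is a unit, and (1) fails at any point of the fibre. So $d\ge1$. We derive a contradiction in three steps.

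*A thin neighbourhood of $M$.* Choose $\rho>0$ such that $u$ is holomorphic and bounded on $B(z,\rho)$. Set
$$q(y)=\sum_j(y_j-z_j)^2,\qquad T=\{y\in\mathbb C^n:\ |\operatorname{Im}y|<\rho/4\}.$$
Since $\operatorname{Re}q=|y-z|^2-2|\operatorname{Im}y|^2$, we have
$$\operatorname{Re}q\ge\rho^2/8\quad\text{on }T\setminus B(z,\rho/2).\tag{3}$$
For each $a\in\varphi^{-1}(z)$, choose a connected complex neighbourhood $W_a$ with $\varphi(W_a)\subset B(z,\rho/4)$. Let $W_\infty$ be the open set of points $x\in M_{\mathbb C}$ with $\varphi(x)\in T$ and $\operatorname{Re}q(\varphi(x))>0$. The union $W$ of all these sets is a neighbourhood of $M$, and $\varphi(W)\subset T$.

*The branch lies in a polynomial hull.* Let $E$ be the space of holomorphic functions on $W$ whose restriction to $M$ lies in $R$. It is a Fréchet space, because $R$ is closed. Taking Taylor series maps $E$ continuously into
$$\Pi=\prod_{a\in\varphi^{-1}(z)}\widehat{\mathcal O}_{M,a},$$
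equipped with coefficientwise convergence.

Composition with $\varphi$ maps the Banach space $H^\infty(B(z,1/k))$ continuously into $\Pi$. By Lemma 3, the kernel consists of the functions whose germ lies in $J_z$. Let $E_k$ be the quotient by this kernel. The image of $E$ in $\Pi$ lies in the union of the images of the $E_k$. By Grothendieck's factorization theorem [MV, 24.33], the map $E\to\Pi$ factors continuously through one $E_k$.

Hence there are a compact set $L\subset W$ and a constant $C$ with the following property. For every polynomial $P$ there is a holomorphic function $\widetilde P$ on $B(z,1/k)$ with
$$\widetilde P-P\in J_z,\qquad \sup|\widetilde P|\le C\sup_{\varphi(L)}|P|.$$
After increasing $k$, we may assume that $1/k\le\rho/4$ and that $V(\mathfrak p)$ is represented by an irreducible analytic subset $V$ of $B(z,1/k)$. Then $\widetilde P=P$ on $V$. Applying the estimate to the powers of $P$ removes the constant $C$. So $V$ is contained in the polynomial hull of $\varphi(L)$.

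The tube $T$ is convex, hence pseudoconvex and Runge. Therefore [Hö, Thm. 4.3.4] gives
$$\Psi(y)\le\sup_{\varphi(L)}\Psi\qquad\text{for all }y\in V\text{ and all plurisubharmonic }\Psi\text{ on }T.\tag{4}$$

*A function violating* (4). Cover $L$ by $W_\infty$ and finitely many sets $W_{a_1},\dots,W_{a_m}$. The set $L_\infty=L\setminus\bigcup W_{a_j}$ is compact in $W_\infty$. So $\operatorname{Re}q\ge\delta$ on $\varphi(L_\infty)$ for some $0<\delta\le\rho^2/8$.

Choose a linear map $\ell:\mathbb C^n\to\mathbb C^d$ whose restriction to $V$ is finite, and hence open, near $z$. If $r_{a_j}<d$, then $\ell(\varphi(W_{a_j}))$ is a countable union of submanifolds of dimension less than $d$. By Josefson's theorem [Jo], there is a plurisubharmonic function $h\not\equiv-\infty$ on $\mathbb C^d$ which equals $-\infty$ on all these sets. Put
$$v=\log|u|+h\circ\ell\quad\text{on }B(z,\rho).$$
This function is plurisubharmonic and bounded above. By (1), it equals $-\infty$ on every $\varphi(W_{a_j})$.

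On the other hand, $u\notin\mathfrak p$, the map $\ell|_V$ is open near $z$, and $\{h=-\infty\}$ has no interior. So there is a point $y_0\in V$ with $v(y_0)>-\infty$ and $\operatorname{Re}q(y_0)<\delta/4$. Choose $\varepsilon>0$ such that $\varepsilon v\le\delta/4$ on $B(z,\rho)$ and $\varepsilon v(y_0)>-\delta/4$. Define
$$\Psi=\begin{cases}\max\{\varepsilon v-\operatorname{Re}q,\ -3\delta/4\}&\text{on }T\cap B(z,\rho),\\ -3\delta/4&\text{on }T\setminus\overline B(z,\rho/2).\end{cases}$$
By (3), the two definitions agree on the overlap, so $\Psi$ is plurisubharmonic on $T$. It equals $-3\delta/4$ on $\varphi(L_\infty)$ and on each $\varphi(W_{a_j})$, hence on $\varphi(L)$. But $\Psi(y_0)>-\delta/2$. This contradicts (4) and proves (B). ∎

We now turn (C) into a topological condition. Let $X$ be coherent analytic. Then $J$ extends to the ideal sheaf of a reduced complex analytic set $\widetilde X$ in a neighbourhood of $\mathbb R^n$. Let $\nu:\widetilde Y\to\widetilde X$ be its normalization, and set
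$$Y=\nu^{-1}(X),\qquad \mathcal O_Y=\mathcal O_{\widetilde Y}|_Y.$$
We call $Y$ the *normalization of $X$*. Its points are the pairs $(z,\mathfrak p)$ with $\mathfrak p$ a branch at $z$. By (2), $Y$ is the fixed set of the conjugation on $\widetilde Y$, so it is a real analytic space. Normal spaces are locally irreducible. Hence the stalks of $\mathcal O_Y$ are domains, and its étale space is Hausdorff.

Assume that $\varphi$ has the same generic rank $r$ on all components of $M$. Then $\dim X\le r$, so by (2) all branches have dimension at most $r$. It follows that each $\mathfrak p_a$ is a branch of dimension $r$, and that $a$ covers it. The complexification of $\varphi$ maps no open set into the singular locus of $\widetilde X$, so it lifts to $\widetilde Y$. The lift restricts to the analytic map
$$\psi:M\to Y,\qquad \psi(a)=(\varphi(a),\mathfrak p_a).$$
Each homomorphism $\psi_a^*:\mathcal O_{Y,\psi(a)}\to\mathcal O_{M,a}$ is injective, since its source is a domain whose dimension equals the generic rank.

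**Theorem 3.** (Topological criterion) *Assume that $\varphi$ has the same generic rank on all components of $M$, for instance that $M$ is connected. Then $R$ is closed if and only if $X$ is coherent analytic, the lift $\psi:M\to Y$ is onto, and the following condition holds.*

(S) *Let $\pi:D\to Y$ be a local homeomorphism with $D$ Hausdorff, and let $s:Y\to D$ be any map with $\pi\circ s=\mathrm{id}$. If $s\circ\psi$ is continuous, then $s$ is continuous.*

*Remarks.* (a) Condition (S) holds if $\psi$ is a quotient map. It is strictly weaker than that, as $\varphi_3$ will show.

(b) If $X$ is a manifold, then $Y=X$ and $\psi=\varphi$. For a surjection from a connected manifold onto a manifold, closed range is thus a purely topological property of the map.

*Proof.* Under (A), condition (B) says that $\psi$ is onto. Assuming both, we must show that (C) and (S) are equivalent.

Assume (S), and let $g$ be locally composite, with germs $G_z$. Let $D$ be the étale space of $\mathcal O_Y$, and let $s(y)$ be the germ of $G_{\nu(y)}\circ\nu$ at $y$. Fix $a\in M$. For $a'$ near $a$, both $s(\psi(a'))$ and the germ of $G_{\varphi(a)}\circ\nu$ at $\psi(a')$ pull back to the germ of $g$ at $a'$. They are equal, since $\psi_{a'}^*$ is injective. So $s\circ\psi$ is continuous, and by (S), $s$ is a continuous section of $\mathcal O_Y$.

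Regard $s$ as a section of $\nu_*\mathcal O_Y$. Its germ at $z$ is the image of $G_z$, so it is a section of the subsheaf $\mathcal O/J$. By Theorem B it comes from some $f\in\mathcal A(\mathbb R^n)$, and then $g=f\circ\varphi$. This proves (C).

Assume (C), and let $\pi$ and $s$ be as in (S), with $\sigma=s\circ\psi$ continuous. The space $D$ is locally connected, and we discard the components which do not meet $\sigma(M)$. Countably many components remain, and each is second countable by the Poincaré–Volterra theorem. If $\pi$ is now injective, then $s=\pi^{-1}$ is continuous.

Suppose instead that two points $d_1\ne d_2$ lie over the same point $y=(z,\mathfrak p)$. With the structure pulled back from $Y$, the space $D$ is a paracompact real analytic space. By Theorem B there is a global section $\Phi$ of $\pi^{-1}\mathcal O_Y$ with $\Phi(d_1)\ne\Phi(d_2)$. The annihilator of $\nu_*\mathcal O_Y/(\mathcal O/J)$ is a coherent ideal sheaf on $\mathbb R^n$, and its stalk at $z$ is not contained in $\mathfrak p$. By Theorem A it has a global section $c$ whose germ at $z$ is not in $\mathfrak p$. Set
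$$g=(c\circ\varphi)\cdot(\Phi\circ\sigma).$$
This function is analytic, because $\sigma$ is locally the composite of $\psi$ with a local inverse of $\pi$.

For $z'\in X$, the germs of $\Phi$ at the points $s(y')$, $y'\in\nu^{-1}(z')$, define an element of $(\nu_*\mathcal O_Y)_{z'}$. Its product with $c$ comes from a germ $G_{z'}\in\mathcal O_{z'}$, and $G_{z'}\circ\varphi=g$ near the fibre over $z'$. So $g$ is locally composite, and (C) gives $g=f\circ\varphi$.

Since the $\psi_a^*$ are injective, the section
$$(c\circ\nu\circ\pi)\,\Phi-f\circ\nu\circ\pi$$
has zero germ at each point of $\sigma(M)$. By the identity theorem it vanishes on all of $D$. Thus the germs of $\Phi$ at $d_1$ and $d_2$, read in the domain $\mathcal O_{Y,y}$, agree after multiplication by the non-zero element $c\circ\nu$. They are therefore equal, which contradicts $\Phi(d_1)\ne\Phi(d_2)$. ∎

**Theorem 4.** (Semiproper maps and openness) *Let $M$ and $\varphi$ be arbitrary.*

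(a) *If $\varphi$ is semiproper, then $R$ is closed if and only if $X$ is coherent analytic.*

(b) *The operator $C_\varphi$ is open onto its range if and only if $\varphi$ is semiproper and $X$ is coherent analytic.*

*Remark.* The sufficiency of coherence for semiproper maps, and the necessity of semiproperness in (b), go back to [DL1, DL2, DL3, DGL]. We include proofs. The necessity of coherence comes from Lemma 3.

*Proof.* Let $X$ be coherent analytic, let $K\subset M$ be compact, and let $\Omega$ be an open subset of $X$ contained in $\varphi(K)$. We make two claims.

(i) Every branch at a point $z\in\Omega$ is covered by a point of $K$.

(ii) If $g$ is formally composite on $K$, there is a unique section $\tau g$ of $\mathcal O/J$ over $\Omega$ with $(\tau g)\circ\varphi=g$ near every point of $K\cap\varphi^{-1}(\Omega)$.

Suppose that (i) fails for a branch $\mathfrak p$ of dimension $d$, and take $u$ as in (1). Cover $K\cap\varphi^{-1}(z)$ by finitely many small connected neighbourhoods of its points. By compactness of $K$, their images cover a neighbourhood of $z$ in $X$. By (1), the set $X\cap\{u\ne0\}$ then has dimension less than $d$ near $z$. This contradicts (2), since $u\notin\mathfrak p$.

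For (ii), claim (i) and Lemma 2 give germs $G_z$, $z\in\Omega$, which are unique modulo $J_z$. For $z'$ close to $z$, all points of $K$ over $z'$ lie in the open set where $G_z\circ\varphi=g$. By uniqueness, $G_z\equiv G_{z'}$ modulo $J_{z'}$. So the $G_z$ form a section.

(a) Coherence is necessary by Lemma 3. Conversely, let $X$ be coherent analytic and $g\in\overline R$. As $K$ exhausts $M$, semiproperness allows $\Omega$ to exhaust $X$. The sections $\tau g$ are compatible by uniqueness, and Theorem B gives $g\in R$.

(b) Let $C_\varphi$ be open onto its range. Then $X$ is coherent analytic by Lemma 3. Let $Q\subset\mathbb R^n$ be compact. By openness, there are a compact $K\subset M$ and a continuous seminorm $p$ on $H(K)$ with
$$\sup_{Q\cap X}|f|\le p(f\circ\varphi)\qquad\text{for all }f\in\mathcal A(\mathbb R^n).$$
If $z\in Q\cap X$ were not in $\varphi(K)$, the functions $f_k(y)=\exp(-k\sum_j(y_j-z_j)^2)$ would satisfy $f_k(z)=1$ and $f_k\circ\varphi\to0$ in $H(K)$. This is impossible, so $\varphi$ is semiproper.

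Conversely, let $\varphi$ be semiproper and $X$ coherent analytic. Let $Q$ be a compact cube. By Theorems A and B, $\Gamma(Q,J)$ is generated over $H(Q)$ by finitely many elements of $I$. It is closed by Krull's theorem, and polynomials are dense in $H(Q)$. So $\Gamma(Q,J)$ is the closure of $I$ in $H(Q)$. Consequently, the topology of $\mathcal A(\mathbb R^n)/I$ is induced by the maps to the spaces
$$H(Q)/\Gamma(Q,J)=\Gamma(Q,\mathcal O/J).$$

Choose $K$ and $\Omega$ as above with $\Omega\supset Q\cap X$, and let $E$ be the closure of $R$ in $H(K)$. By Lemma 2(a) and (ii), we obtain a linear map $\tau:E\to H(Q)/\Gamma(Q,J)$ which sends $f\circ\varphi$ to the class of $f$. By (i), its graph consists of the pairs $(g,[f])$ for which $g$ and $f\circ\varphi$ have the same Taylor series at all points of $K\cap\varphi^{-1}(Q)$. The graph is therefore closed.

Both spaces are (DFS)-spaces, being a closed subspace and a Hausdorff quotient of such spaces. The closed graph theorem [MV, 24.31] shows that $\tau$ is continuous. As $Q$ is arbitrary, $R\to\mathcal A(\mathbb R^n)/I$ is continuous. ∎

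## Analysis of the examples

The image of $\varphi_1$ is an analytic curve, hence coherent. It has two branches at the origin. The fibre over the origin is $\{\pi\}$, and this point covers only one of them. So (B) fails, and the range is not closed.

For $\varphi_2$, the image is a circle, and $\psi=\varphi_2$ is onto. Let $D=\mathbb R$ be the universal cover of the circle $\mathbb R/\mathbb Z$, and let $s$ be the section with values in $[0,1)$. Then $s\circ\varphi_2=h$ is continuous, but $s$ is not. So (S) fails. Explicitly, $h$ lies in $\overline R$ but not in $R$.

The map $\varphi_3$ has a connected source, and $X=Y=\mathbb R^2$. We check (S). Let $s$ be a section with $s\circ\varphi_3$ continuous. Over $\mathbb R^2\setminus\{0\}$, the map $\varphi_3$ is a surjective local homeomorphism, so $s$ is continuous there. Let $s_0$ be a continuous section over a small disc $\Delta$ around $0$ with $s_0(0)=s(0)$. Continuity of $s\circ\varphi_3$ at $(0,\pi/2)$ shows that $s$ and $s_0$ agree at some point of $\Delta\setminus\{0\}$. Since this set is connected and $D$ is Hausdorff, they agree on all of it. So $s$ is continuous, and the range is closed by Theorem 3.

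On the other hand, the preimages of the points $(1/k,0)$ have no accumulation point in the source. Hence $\varphi_3$ is neither semiproper nor a quotient map. By Theorem 4, $C_{\varphi_3}$ is an injective operator with closed range whose inverse is not continuous.

## Outlook

Two questions are not settled here. If the generic rank varies between the components of $M$, Theorem 2 still applies, but we have not replaced (C) by a topological condition. Components of low rank impose equations on the germs $G_z$ without determining them, so such a replacement may not exist.

We also do not know whether Theorem 1 holds for non-regular maps. Gabrielov's example [Gb1] provides formally composite functions which are not locally composite, and Lemma 1 says nothing about them. The closed range problem did not require an answer, because (B) supplies enough regular points in every fibre.
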